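\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\bz}{\mathbf z}
\newcommand{\E}{\mathbb E}
\newcommand{\diff}{\,\triangle\,}

\title{A short proof of the risk bounds for\\ classification by adaptive partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The convergence rates of Binev, Cohen, Dahmen and DeVore for classifiers built on plain and decorated dyadic trees are given a short proof, for the same algorithms and under the same margin and smoothness conditions. The only deviation inequality used is that of Markov. It is applied to a product over the sample and yields one risk bound, which serves both for empirical risk minimization and for model selection. The adaptive approximation of the Bayes set is derived from the classical Jackson estimate on uniform grids. The argument covers the whole range of Besov smoothness, including its upper endpoint, where the approximation theorem quoted in the original proof is not available.
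\end{abstract}

\section{Introduction}\label{sec1}

Dyadic trees are a standard way of building set estimators in binary classification; see \cite{BSRM,SN}. Binev, Cohen, Dahmen and DeVore \cite{BCDD} allowed the leaves of such a tree to be decorated by hyperplane cuts. They showed that, up to a logarithm, the resulting classifiers attain under Besov smoothness the rates known for plug-in rules under H\"older smoothness \cite{AT}. Our aim is a simpler proof of their main results, Theorems~6.1 and~6.3 of \cite{BCDD}.

We work in their setting. Let $X=[0,1]^d$, and let $\rho$ be a Borel probability measure on $Z=X\times\{-1,1\}$, with marginal $\rho_X$ and regression function $\eta(x):=\E(y|x)\in[-1,1]$. A set $S\subset X$ stands for the classifier that predicts $1$ on $S$ and $-1$ elsewhere. Its probability of error is $R(S)=\mathbb P\{y=1\}-\int_S\eta\,d\rho_X$, which is smallest for the Bayes set $\Omega^*:=\{\eta\ge0\}$. The \emph{excess risk} of $S$ is
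\begin{equation}\label{excess}
\cE(S):=R(S)-R(\Omega^*)=\int_{S\diff\Omega^*}|\eta|\,d\rho_X .
\end{equation}
The data $\bz=(z_i)_{i=1}^n$, $z_i=(x_i,y_i)$, are independent with law $\rho$. Any set or function selected from the data is assumed to be jointly measurable in the data and in the point where it is evaluated. Subject to this, ties may be broken arbitrarily.

Two kinds of assumptions on $\rho$ lead to rates. The first is the \emph{margin condition} of order $\alpha\ge0$,
\begin{equation}\label{margin}
\mu(t):=\rho_X\{x: |\eta(x)|\le t\}\le C_\alpha t^\alpha,\qquad 0<t\le1 .
\end{equation}
The second is membership of $\eta$ in the Besov space $B^\beta_\infty(L_p)$, which means that
\begin{equation}\label{besov}
|\eta|_{B^\beta_\infty(L_p)}:=\sup_{\tau>0}\tau^{-\beta}\omega_l(\eta,\tau)_p<\infty,
\qquad \omega_l(\eta,\tau)_p:=\sup_{|h|\le\tau}\|\Delta_h^l\eta\|_{L_p}.
\end{equation}
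Here $l>\beta$ is an integer, and the norm of the $l$th difference is taken with respect to Lebesgue measure, over the $x$ with $x,x+lh\in X$. As usual the choice of $l$ is immaterial, since the quantities $1+|\eta|_{B^\beta_\infty(L_p)}$ for two choices are comparable. We only consider $p>d/\beta$, in which case the space consists of continuous functions. Because $\rho_X$ may be singular, $\eta$ is understood to be the continuous representative.

The result in question says that, under (\ref{margin}) and (\ref{besov}), the classifier $\widehat\Omega$ of \cite{BCDD} satisfies with high probability
\begin{equation}\label{rate}
\cE(\widehat\Omega)\le C\Bigl(\frac{\log n}{n}\Bigr)^{\frac{(1+\alpha)\beta}{(2+\alpha)\beta+d}},
\end{equation}
for $0<\beta\le1$ with plain trees and for $0<\beta\le2$ with decorated trees. There is a companion bound in terms of the rate at which trees approximate $\Omega^*$. The algorithm knows neither $\alpha$ nor $\beta$, and $\rho_X$ is arbitrary. The full statement is Theorem~\ref{main} below.

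The proof in \cite{BCDD} starts from a uniform Bernstein-type inequality for VC classes, established in a separate supplement. This is turned into a risk bound through a modulus, which is then compared with the margin condition. Further steps bound the VC dimension of a union of classes and treat the model selection. The approximation error is controlled by quoting theorems on tree approximation from \cite{CDDD,DNL}.

Several other routes to the statistical part are known. One goes through concentration inequalities and localized empirical processes \cite{BBL,MN}; see \cite{XGT} for a recent treatment of decision trees by localized Rademacher complexities. More elementary ones exchange the data with a second sample, following Vapnik and Chervonenkis \cite{VC}. These include the relative bounds of \cite{Cat,GSZ}, the shifted processes of \cite{ZH} and Portier's short proof of the relative deviation inequalities \cite{Por}. They symmetrize a sum and apply an exponential inequality to the random signs. This produces a variance term which depends on the sample and has to be dealt with in turn.

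We also exchange the data with a second sample, but we symmetrize a \emph{product} whose average over the exchanges is exactly one. No exponential inequality for sums is then needed, and no empirical variance appears. Products of mean one are the basic tool of the betting approach to estimation \cite{JJKO,WR}, and Wang and Mao \cite[Appendix~E]{WM} use bets on the exchanges to derive information-theoretic generalization bounds. What we add is the choice of an exponential of the loss as the function inside the product, which leads directly to the risk bound. The complete argument is given in Section~\ref{sec2}. It replaces the uniform Bernstein inequality, its version for finite classes, the modulus and the comparison lemma.

In Section~\ref{sec3} we construct the tree that approximates $\Omega^*$. Cubes are counted level by level, in the tradition of Birman and Solomyak \cite{BS}, but we refine only where $\eta$ has a zero. This matters at the endpoints $\beta=1$ and $\beta=2$, where the uniform approximation of $\eta$ invoked in \cite{BCDD} can fail; see Remark~\ref{endpoint}. Section~\ref{sec4} combines the two parts. Two classical facts are used without proof, neither of which involves trees or probability. They are the Jackson estimate (\ref{jackson}) on uniform grids and the bound on the number of ways in which half-spaces can split a finite set.

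\section{A general bound for the risk of set estimators}\label{sec2}

No assumption on $\rho$ is made in this section. We begin with the product inequality.

\begin{lemma}\label{product}
Let $\Phi$ be a family of measurable functions from $Z$ to $[\frac12,\frac32]$ which has at most $N$ different restrictions to any $2n$ points. Let $\hat\varphi\in\Phi$ be selected from the data $\bz$ in any way, and put $\kappa:=1-\int\hat\varphi\,d\rho$. Then
\begin{equation}\label{prodineq}
\E\prod_{i=1}^n\bigl(\hat\varphi(z_i)+\kappa\bigr)\le N .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bz'$ be an independent copy of $\bz$, and define for $\varphi\in\Phi$
\[
W_\varphi:=\prod_{i=1}^n\bigl(1+\varphi(z_i)-\varphi(z_i')\bigr)\ge0 .
\]
Integrating first in $\bz'$ shows that the left side of (\ref{prodineq}) equals $\E W_{\hat\varphi}$. The law of $(\bz,\bz')$ is preserved by each of the $2^n$ maps that exchange $z_i$ with $z_i'$ for $i$ in a subset of $\{1,\dots,n\}$. It is therefore enough to fix the $2n$ points and to show that the average of $W_{\hat\varphi}$ over these maps is at most $N$.

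For a fixed $\varphi$ the average of $W_\varphi$ is $1$, because exchanging the $i$th pair turns the $i$th factor $1+v$ into $1-v$. Let $\Phi_0\subset\Phi$ contain one function for each restriction to the $2n$ points. Although $\hat\varphi$ varies with the exchange, we always have $W_{\hat\varphi}\le\sum_{\varphi\in\Phi_0}W_\varphi$. The average of this sum is $\#\Phi_0\le N$.
\end{proof}

We call $\widehat S\in\cS$ an \emph{empirical risk minimizer} in a family $\cS$ of Borel sets if it misclassifies the fewest data, that is, if it maximizes $\sum_{i}y_i\chi_S(x_i)$ over $S\in\cS$. The \emph{traces} of $\cS$ on a finite set are the intersections of that set with the members of $\cS$.

\begin{theorem}\label{erm}
Suppose that $\cS$ has at most $N$ traces on any $2n$ points, and let $\widehat S$ be an empirical risk minimizer in $\cS$. Fix $S\in\cS$, $0<t\le1$ and $u>0$. Then, with probability at least $1-e^{-u}$,
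\begin{equation}\label{oracle}
\cE(\widehat S)\le2\cE(S)+t\mu(t)+\frac{9(\log N+u)}{nt}.
\end{equation}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{product} to
\[
\hat\varphi:=e^{tg/3},\qquad g(x,y):=y\bigl(\chi_{\widehat S}(x)-\chi_S(x)\bigr),
\]
where $\Phi$ consists of the functions obtained as $\widehat S$ runs through $\cS$. We bound $\kappa$ from above and from below, both times using $e^v\le1+v+v^2$ for $|v|\le1$.

Since $\widehat S$ is an empirical risk minimizer, $\prod_i\hat\varphi(z_i)\ge1$. Since $|\kappa|\le\frac12$, the product in (\ref{prodineq}) is nonnegative. When $\kappa>0$ it is at least $e^{n\kappa/2}$, because
$\hat\varphi+\kappa\ge(1+2\kappa/3)\hat\varphi\ge e^{\kappa/2}\hat\varphi$.
By Markov's inequality, the product is at most $Ne^u$ with probability at least $1-e^{-u}$, and then
\begin{equation}\label{upper}
\kappa\le2(\log N+u)/n .
\end{equation}

On the other hand, $\int g\,d\rho=\cE(S)-\cE(\widehat S)$. Separating the points where $|\eta|\le t$ from the others and using (\ref{excess}), we also find
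\[
t\int g^2\,d\rho=t\rho_X(\widehat S\diff S)\le t\mu(t)+\int_{\widehat S\diff S}|\eta|\,d\rho_X\le t\mu(t)+\cE(\widehat S)+\cE(S).
\]
Hence
\[
\kappa\ge-\frac t3\int g\,d\rho-\frac{t^2}9\int g^2\,d\rho\ge\frac t9\bigl(2\cE(\widehat S)-4\cE(S)-t\mu(t)\bigr).
\]
Together with (\ref{upper}), this gives (\ref{oracle}).
\end{proof}

\begin{remark}
The quantity $\int\hat\varphi\,d\rho$ is an exponential moment of a difference of losses. The connection between such moments and margin conditions is well known; see \cite{vE}. Lemma~\ref{product} is what allows us to use the moment of a set that depends on the data, at the cost of the factor $N$.
\end{remark}

\section{Approximation of the Bayes set on adaptive partitions}\label{sec3}

Let $\cD_j$, $j\ge0$, be the partition of $X$ into dyadic cubes of side $2^{-j}$, taken half-open except along the boundary of $X$. To \emph{refine} a cube is to replace it by its $2^d$ children. Starting from $X$ and making $m\ge1$ refinements, one obtains a tree whose leaves partition $X$. The two algorithms of \cite{BCDD} use the following families $\cS_m$, which we distinguish by a parameter $k$.
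\begin{itemize}
\item \emph{Plain trees}, $k=1$. A set belongs to $\cS_m$ if it is a union of leaves of a tree with $m$ refinements.
\item \emph{Decorated trees}, $k=2$. A set belongs to $\cS_m$ if there is a tree with $m$ refinements such that, on each leaf, the set coincides with an open or closed half-space. The half-space depends on the leaf, and may contain it or miss it.
\end{itemize}
In both cases we may use on each leaf a set $\{P\ge0\}$, where $P$ is any polynomial of total degree at most $k-1$.

In this section we assume that $\eta\in B^\beta_\infty(L_p)$ with $0<\beta\le k$ and $p>d/\beta$, and we take $l=k+1$ in (\ref{besov}). We may suppose that $p<\infty$, since lowering $p$ does not increase the seminorm. Constants $C$ depend only on $d,\beta,p$ and $|\eta|_{B^\beta_\infty(L_p)}$.

Our starting point is the Jackson estimate for uniform grids. For $0<p<\infty$, $f\in L_p(X)$ and $j\ge0$, there is a function $f_j$, equal to a polynomial of total degree at most $k$ on each cube of $\cD_j$, such that
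\begin{equation}\label{jackson}
\|f-f_j\|_{L_p(X)}\le c(d,k,p)\,\omega_{k+1}(f,2^{-j})_p .
\end{equation}
This is Whitney's inequality summed over the grid; see \cite{Br} and \cite[Section~6]{DNL}. For $p<1$, which we need only when $d=1$, see \cite{DP,St}.

We put $\theta:=\beta-d/p>0$ and $q:=\min\{1,p\}$. For a nonnegative function $v$ of dyadic cubes we write
\[
\|v\|_j:=\Bigl(\sum_{Q\in\cD_j}v(Q)^p\Bigr)^{1/p},
\]
and we note that $\|\cdot\|_j^q$ is subadditive. Let $E_\nu(f,Q)$ be the error of best uniform approximation of $f$ on $Q$ by polynomials of degree at most $\nu$. We use two local errors,
\[
e(Q):=E_k(\eta,Q),\qquad
b(Q):=\begin{cases}E_{k-1}(\eta,Q),&\text{if $\eta$ has a zero in $Q$,}\\ 0,&\text{otherwise.}\end{cases}
\]
The second one will govern the refinement. The first is estimated by the usual telescoping argument.

\begin{lemma}\label{lemmae}
We have $\|e\|_j\le C2^{-j\theta}$ for all $j\ge0$.
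\end{lemma}

\begin{proof}
Take $f=\eta$ in (\ref{jackson}) and put $w_i:=f_{i+1}-f_i$, so that $\|w_i\|_{L_p(X)}\le C2^{-i\beta}$. By scaling and the equivalence of quasi-norms on polynomials of degree at most $k$,
\[
v_i(Q):=\|w_i\|_{L_\infty(Q)}\le C2^{id/p}\|w_i\|_{L_p(Q)}
\]
for $Q\in\cD_{i+1}$, and hence for every larger dyadic cube $Q$. Thus $\|v_i\|_j\le C2^{-i\theta}$ whenever $j\le i$. The case $j=0$ shows that the $f_i$ converge in $L_\infty$, and their limit must be $\eta$. For $Q\in\cD_j$ it follows that $e(Q)\le\|\eta-f_j\|_{L_\infty(Q)}\le\sum_{i\ge j}v_i(Q)$. Therefore $\|e\|_j^q\le C\sum_{i\ge j}2^{-i\theta q}\le C2^{-j\theta q}$.
\end{proof}

We next lower the degree by one on the cubes where $\eta$ has a zero. The idea, familiar from the study of porous sets, is that something is gained when one subcube of every cube can be left out.

\begin{lemma}\label{lemmab}
We have $\|b\|_j\le C2^{-j\theta}$ for all $j\ge0$.
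\end{lemma}

\begin{proof}
Polynomials $P$ of degree at most $k$ satisfy $\|\nabla P\|_{L_\infty(X)}\le c(d,k)\|P\|_{L_\infty(X)}$. By scaling, there is an integer $L=L(d,k)\ge1$ such that, for $Q\in\cD_j$, any such $P$ oscillates by at most $\frac12\|P\|_{L_\infty(Q)}$ on each of the $K:=2^{Ld}$ cubes $Q'\in\cD_{j+L}$ contained in $Q$.

Fix $Q\in\cD_j$, and choose $P$ of degree at most $k$ with $|\eta-P|\le e(Q)$ on $Q$. Modulo polynomials of degree at most $k-1$, $P$ is homogeneous of degree $k$ and invariant under translations. Hence $E_{k-1}(P,Q')=2^{-Lk}E_{k-1}(P,Q)$. Replacing $P$ by $\eta$ changes each of these two errors by at most $e(Q)$, and a zero of $\eta$ in $Q'$ is also a zero in $Q$. So all $K$ subcubes satisfy
\begin{equation}\label{all}
b(Q')\le2^{-Lk}b(Q)+2e(Q).
\end{equation}
Now take a subcube $Q_0$ with $\|P\|_{L_\infty(Q_0)}=\|P\|_{L_\infty(Q)}$. Then $|P|\ge\frac12\|P\|_{L_\infty(Q)}$ throughout $Q_0$. If $\eta$ has a zero in $Q_0$, this forces $\|P\|_{L_\infty(Q)}\le2e(Q)$, and so $|\eta|\le3e(Q)$ on $Q$. Otherwise $b(Q_0)=0$. In either case,
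\begin{equation}\label{one}
b(Q_0)\le3e(Q).
\end{equation}
Using (\ref{one}) for one subcube of each $Q$ and (\ref{all}) for the other $K-1$, we obtain
\[
\|b\|_{j+L}^q\le\bigl((K-1)^{1/p}2^{-Lk}\|b\|_j\bigr)^q+\bigl(3K^{1/p}\|e\|_j\bigr)^q .
\]
By Lemma~\ref{lemmae}, the numbers $B_j:=(2^{j\theta}\|b\|_j)^q$ therefore satisfy
\[
B_{j+L}\le\lambda B_j+C,\qquad \lambda:=\bigl((1-1/K)^{1/p}\,2^{L(\beta-k)}\bigr)^q<1 .
\]
Since $b\le1$, we have $B_0,\dots,B_{L-1}\le C$. Induction gives $B_j\le C/(1-\lambda)$ for all $j$.
\end{proof}

\begin{prop}\label{approx}
For every $0<t\le1$, there are $1\le m\le Ct^{-d/\beta}$ and $S\in\cS_m$ such that $\cE(S)\le t\mu(t)$.
\end{prop}

\begin{proof}
We refine $X$, and go on refining every leaf $Q$ with $b(Q)>t$. By Lemma~\ref{lemmab}, at most $Ct^{-p}2^{-j(\beta p-d)}$ of the $2^{jd}$ cubes in $\cD_j$ have $b(Q)>t$. Writing $t=2^{-J\beta}$ with $J\ge0$ real, we see that the process stops after
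\[
m\le1+\sum_{0\le j\le J}2^{jd}+C2^{J\beta p}\sum_{j>J}2^{-j(\beta p-d)}\le C2^{Jd}=Ct^{-d/\beta}
\]
refinements.

Let $Q$ be a leaf of the final tree. If $\eta$ has no zero in $Q$, it has constant sign there, and we let $S\cap Q:=\Omega^*\cap Q$, which is $Q$ or empty. Otherwise there is a polynomial $P$ of degree at most $k-1$ with $|\eta-P|\le t$ on $Q$, and we let $S\cap Q:=\{P\ge0\}\cap Q$. At a point of $Q$ in $S\diff\Omega^*$ we then have $\eta P\le0$, so that $|\eta|\le|\eta-P|\le t$. Thus $S\in\cS_m$ and $S\diff\Omega^*\subset\{|\eta|\le t\}$, and the claim follows from (\ref{excess}).
\end{proof}

\begin{remark}\label{endpoint}
This remark is not used in the proofs. In \cite{BCDD} the set $S$ comes from a piecewise polynomial of degree $k-1$ that approximates $\eta$ on all of $X$ to within $Cm^{-\beta/d}$. When $\beta=k$, such an approximation need not exist. Let $d=1$ and
\[
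\eta(x):=\sum_{j\ge1}2^{-jk}\cos(2^{j+1}\pi x).
\]
Then $\Delta_h^l\eta$ is a lacunary series with amplitudes $2^{-jk}|2\sin(2^j\pi h)|^l$. For $l=k+1$ their sum is $O(|h|^k)$, so $\eta\in B^k_\infty(L_\infty)$. For $l=k$ and small $h>0$, the sum of their squares is of order $h^{2k}\log(1/h)$. The $L_2$ and $L_4$ norms of a lacunary series are comparable \cite[Chapter~V]{Zy}. The Paley--Zygmund inequality therefore gives $|\Delta_h^k\eta|\ge ch^k\sqrt{\log(1/h)}$ on a subset of $[0,1]$ of measure at least $c$, with $c>0$ independent of $h$.

Given $m$ breakpoints, take $h=c/(2k(m+1))$. For some $x$ in this subset, $[x,x+kh]$ contains neither a breakpoint nor the point $1$. At this $x$ the $k$th difference of the approximant vanishes, so its uniform error is at least a constant times $m^{-k}\sqrt{\log m}$. The restriction to the zeros of $\eta$ in Lemma~\ref{lemmab} is what avoids this loss.
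\end{remark}

\section{Model selection and risk performance of the tree algorithms}\label{sec4}

We now turn to the classifiers of \cite{BCDD}, with either of the two sequences $(\cS_m)_{m\ge1}$. As in that paper, $n=2\bar n$ is even and the data are split into two halves of size $\bar n$.
\begin{itemize}
\item[] \emph{Step} 1. For $1\le m\le\bar n$, use the first half to choose an empirical risk minimizer $\overline\Omega_m$ in $\cS_m$.
\item[] \emph{Step} 2. Use the second half to choose an empirical risk minimizer $\widehat\Omega$ in $\{\overline\Omega_1,\dots,\overline\Omega_{\bar n}\}$.
\end{itemize}
Theorem~\ref{erm} applies to each step. We write $\varepsilon_n:=(\log n)/n<1$.

\begin{prop}\label{select}
Fix $r>0$, $m\ge1$, $S\in\cS_m$ and $0<t\le1$. With probability at least $1-2n^{-r}$,
\begin{equation}\label{both}
\cE(\widehat\Omega)\le4\cE(S)+3t\mu(t)+C_0\frac{m\varepsilon_n}{t},
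\end{equation}
where $C_0$ depends only on $d$ and $r$.
\end{prop}

\begin{proof}
If $m>\bar n$, the last term exceeds $1$ once $C_0\ge3$, so we assume that $m\le\bar n$. A tree with $m$ refinements has $2^dm$ nodes besides its root. It is determined by recording, generation by generation, which of them are refined. There are thus at most $2^{2^dm}$ such trees, each with at most $2^dm$ leaves. Half-spaces have at most $(n+1)^{d+1}$ traces on $n$ points of $\mathbb R^d$ \cite[Chapter~13]{DGL}. Hence $\cS_m$ has at most
\[
N:=\bigl(2(n+1)^{d+1}\bigr)^{2^dm}
\]
traces on $2\bar n=n$ points, and $\log N\le c_dm\log n$ with $c_d:=2^d(2d+3)$.

We apply Theorem~\ref{erm} twice, with sample size $\bar n$ and $u=r\log n$. The first application is to $\cS_m$ and $S$. The second is made conditionally on the first half of the data, to the family of at most $\bar n$ sets in Step~2 and its member $\overline\Omega_m$. They show that each of the inequalities
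\begin{align*}
\cE(\overline\Omega_m)&\le2\cE(S)+t\mu(t)+18(c_dm+r)\varepsilon_n/t,\\
\cE(\widehat\Omega)&\le2\cE(\overline\Omega_m)+t\mu(t)+18(1+r)\varepsilon_n/t
\end{align*}
fails with probability at most $n^{-r}$. Substituting the first into the second gives (\ref{both}).
\end{proof}

Following \cite{BCDD}, we say that $\rho$ is in the approximation class $\cA^s$, $s>0$, if
\[
|\rho|_{\cA^s}:=\sup_{m\ge1}\,m^s\inf_{S\in\cS_m}\cE(S)<\infty .
\]
The next theorem contains Theorem~6.1 of \cite{BCDD} for $k=1$ and Theorem~6.3 of \cite{BCDD} for $k=2$.

\begin{theorem}\label{main}
Let $\widehat\Omega$ be built from plain trees $(k=1)$ or decorated trees $(k=2)$. Let $r>0$, and assume the margin condition (\ref{margin}).

\textup{(i)} If $\rho\in\cA^s$ for some $s>0$, then with probability at least $1-2n^{-r}$,
\begin{equation}\label{main1}
R(\widehat\Omega)-R(\Omega^*)\le C\Bigl(\frac{\log n}{n}\Bigr)^{\frac{(1+\alpha)s}{(2+\alpha)s+1+\alpha}},
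\end{equation}
where $C$ depends only on $d$, $r$, $C_\alpha$ and $|\rho|_{\cA^s}$.

\textup{(ii)} Fix $0<\beta\le k$ and $d/\beta<p\le\infty$. If $\eta\in B^\beta_\infty(L_p)$, then with probability at least $1-2n^{-r}$,
\begin{equation}\label{main2}
R(\widehat\Omega)-R(\Omega^*)\le C\Bigl(\frac{\log n}{n}\Bigr)^{\frac{(1+\alpha)\beta}{(2+\alpha)\beta+d}},
\end{equation}
where, for the given $\beta$ and $p$, $C$ depends only on $d$, $r$, $C_\alpha$ and $|\eta|_{B^\beta_\infty(L_p)}$.
\end{theorem}

\begin{proof}
For (i), put $D:=(2+\alpha)s+1+\alpha$ and choose
\[
t:=\varepsilon_n^{s/D},\qquad m:=\bigl\lceil\varepsilon_n^{-(1+\alpha)/D}\bigr\rceil .
\]
Then $m^{-s}\le t^{1+\alpha}$ and $m\varepsilon_n\le2t^{2+\alpha}$. Take $S\in\cS_m$ with $\cE(S)\le(|\rho|_{\cA^s}+1)m^{-s}$. Each of the three terms in (\ref{both}) is now at most $Ct^{1+\alpha}$, which gives (\ref{main1}).

For (ii), we take $m$ and $S$ from Proposition~\ref{approx}. Then (\ref{both}) becomes
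\begin{equation}\label{last}
\cE(\widehat\Omega)\le7t\mu(t)+C\varepsilon_nt^{-1-d/\beta}.
\end{equation}
If $t$ is defined by $t^{2+\alpha+d/\beta}=\varepsilon_n$, both terms are at most $Ct^{1+\alpha}$, which gives (\ref{main2}).
\end{proof}

\begin{remark}
The limiting case $\alpha=\infty$ is Massart's condition, that $\mu(A)=0$ for some $0<A<1$. It is covered by taking $t=A$. In (i), the choice $m=\lceil\varepsilon_n^{-1/(1+s)}\rceil$ in (\ref{both}) gives the bound $C\varepsilon_n^{s/(1+s)}$. In (ii), (\ref{last}) gives $C\varepsilon_n$. These are the limits of the rates (\ref{main1}) and (\ref{main2}), with constants that depend on $A$ in place of $C_\alpha$.
\end{remark}

\end{document}
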